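\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\re}{\mathbb{R}}
\newcommand{\uep}{u_{\ep}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\law}{\operatorname{law}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}

\title{Optimal global-in-time estimates for the singular perturbation
of convex gradient flows with weak dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

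\begin{document}
\maketitle

\begin{abstract}
We compare solutions of $\ep u''+b(t)u'+\partial\ph(u)\ni0$ with
solutions of the first order limit problem. The energy $\ph$ is an
\emph{arbitrary} convex functional, and the dissipation $b(t)$ may vanish
at infinity.

For every $b$ such that $0\leq\ep(1/b)'\leq1/4$, we determine the worst
global-in-time error up to a universal constant. When $b(t)=(1+t)^{-p}$,
this error has order $\ep$ for all $p\in[0,1]$, the critical exponent
included, and the energies satisfy a decay-error estimate with the optimal
rate $\ep(1+t)^{-1-p}$. No smoothness, coercivity, nondegeneracy or
spectral condition is needed. For $p>1$ there is no estimate uniform in
$\ph$.

The proof works in metric spaces. It shows that Nesterov's flow with
friction $\alpha/t$ stays forever within $O(1/\alpha)$ of the gradient
flow at time $t^{2}/(2\alpha)$. It also shows that the small mass limit of
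Langevin dynamics is of first order in the Wasserstein distance, uniformly
in time, in the dimension, and in the convex potential.

\medskip
\noindent{\bf Mathematics Subject Classification 2020:}
35B25, 35L72, 34G25, 35Q84, 49Q22.
\end{abstract}

\section{Introduction}

Let $\ph$ be a proper, convex, lower semicontinuous functional on a real
Hilbert space $H$. Given a parameter $\ep>0$ and a positive function
$b(t)$, we study the second order problem
\begin{equation}
\ep\uep''(t)+b(t)\uep'(t)+\partial\ph(\uep(t))\ni0,
\qquad \uep(0)=u_{0},\quad \uep'(0)=u_{1},
\label{pbm:h}
\end{equation}
and its formal limit as $\ep\to0^{+}$,
\begin{equation}
b(t)u'(t)+\partial\ph(u(t))\ni0,\qquad u(0)=u_{0}.
\label{pbm:p}
\end{equation}
The model coefficient is $b(t)=(1+t)^{-p}$. The dissipation is called weak
when $p>0$, and critical when $p=1$. The model energy is
\begin{equation}
\ph(x)=\frac{|A^{1/2}x|^{2\gamma+2}}{2\gamma+2},
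\label{defn:kirchhoff}
\end{equation}
with $A$ nonnegative and self-adjoint and $\gamma\geq0$. It gives the
linear damped wave equation if $\gamma=0$, and a degenerate Kirchhoff
equation if $\gamma>0$.

One would like to bound the difference between the two solutions for all
times, with the best power of $\ep$ and, when possible, with a factor that
decays in time. This question has been studied in at least three settings.

\begin{enumerate}
\renewcommand{\labelenumi}{(\Alph{enumi})}
\item \emph{Wave and Kirchhoff equations}. Errors of order $\ep$, global
in time, are known for linear equations~\cite{ch} and for nondegenerate
Kirchhoff equations, also with weak or critical
dissipation~\cite{hy,yamazaki,gg:crit}. For degenerate equations we refer
to~\cite{ghisi} and to the survey~\cite{gg:survey}. With constant
dissipation and $\gamma\geq1$, Ghisi and Gobbino~\cite{gg:de1,gg:de2}
found decay-error estimates, whose exponent is determined by the lowest
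frequencies of $u_{0}$ and $u_{1}$. Their proofs use the specific form
of~(\ref{defn:kirchhoff}). They require data in
$D(A^{3/2})\times D(A^{1/2})$ with $A^{1/2}u_{0}\neq0$, a condition on the
spectrum, and $\ep$ small in terms of the data.

\item \emph{Inertial methods in optimization}. Equation~(\ref{pbm:h}) is
the heavy ball system when $b$ is constant, and Nesterov's flow when
$b(t)=\alpha/t$. The decay of the energy is well understood~\cite{sbc,ac}.
For smooth $\ph$, the limit $\ep\to0^{+}$ is treated in~\cite{agr} on
bounded time intervals, and~\cite{jl} obtains uniform bounds on the
half-line for definable functions on $\re^{n}$.

\item \emph{Langevin dynamics}. After adding a thermal noise, the passage
from (\ref{pbm:h}) to (\ref{pbm:p}) is the Smoluchowski--Kramers limit.
For the law of the position, the estimates of~\cite{ct,huang} give the
rate $\sqrt{\ep}$ in the quadratic Wasserstein distance on bounded time
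intervals, also in the presence of interaction forces. First order
expansions of smooth observables are classical, but they involve higher
derivatives of the potential.
\end{enumerate}

The usual way to reach the order $\ep$ is to regard $\ep u''$ as a forcing
term. This needs bounds on $u''$, and for a general convex energy $u'$ is
not even continuous. A direct use of monotonicity gives only $\sqrt{\ep}$
(see Section~\ref{sec:heur}).

We show that convexity alone yields the optimal rate. Let us introduce the
\emph{parabolic time} and the \emph{relaxation time}
\begin{equation}
s(t):=\int_{0}^{t}\frac{dr}{b(r)},\qquad\qquad
\tau(t):=\frac{\ep}{b(t)^{2}}.
\label{defn:s-tau}
\end{equation}
Let $L$ bound the slope of $\ph$ at $u_{0}$, and let $D$ bound the
distance of $u_{0}$ from the minimizers. Assume for a moment that
$u_{1}=0$ and $\tau(0)L\leq D$. Under the sole condition
$0\leq\ep(1/b)'\leq1/4$, we prove that
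\begin{equation}
\sup_{H,\,\ph,\,u_{0}}\ \sup_{t\geq0}|\uep(t)-u(t)|\ \asymp\
\sup_{t\geq0}\ \tau(t)\min\left\{L,\frac{D}{s(t)}\right\},
\label{th:intro}
\end{equation}
with universal constants in both directions. For $b(t)=(1+t)^{-p}$ with
$p\in[0,1]$ the right-hand side has order $\ep$. In the same range we prove
that the two energies differ by $O(\ep(1+t)^{-1-p})$, which is the best
decay-error estimate valid for all convex functionals.

The upper bounds are proved in an arbitrary metric space, and therefore
one theorem covers (A), (B) and (C). In (B) it says that Nesterov's flow
retraces the whole trajectory of the gradient flow, with a quadratic change
of clock. In (C) it replaces $\sqrt{\ep}$ by $\ep$ for every convex
potential, on the whole half-line and with no dependence on the dimension.

Several ideas come from earlier work. That convexity can give first order
estimates without smoothness is known for the implicit Euler
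scheme~\cite{rulla,nsv}. The doubling of the time variable is borrowed
from the metric theory of gradient flows~\cite{ags}. The weight $a(t)$ of
Section~\ref{sec:prelim} is the one used by Attouch and Cabot~\cite{ac} in
their Lyapunov functions, which compare $\uep(t)$ with a fixed minimizer.
The squared Wasserstein distance was differentiated twice along damped
Euler flows in~\cite{cct}. For Langevin dynamics this was done by
Lu~\cite{lu} (see also~\cite{monmarche}), and a kinetic evolution
variational inequality was obtained by Li and Lu~\cite{lilu}. The new
ingredient here is a Lyapunov function that compares $\uep(t)$ with a
weighted average of the \emph{future} of the parabolic solution. With the
right weight, all the terms that would cost $\sqrt{\ep}$ cancel.

Section~\ref{sec:main} contains the statements, Section~\ref{sec:heur}
explains the cancellation in the simplest case, and
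Section~\ref{sec:proofs} is devoted to the proofs.

\section{Statements}

\subsection{Notation and statements}\label{sec:main}

The letter $C$ denotes \emph{universal} positive constants, which may
change from line to line. Unless otherwise stated, $\ep>0$ and
$b\in C^{1}([0,+\infty);(0,+\infty))$ satisfy
\begin{equation}
0\leq\ep\left(\frac{1}{b}\right)'(t)\leq\frac14\qquad\forall t\geq0.
\label{hp:b}
\end{equation}

Let $(X,d)$ be a metric space, and let $\ph:X\to(-\infty,+\infty]$ be
lower semicontinuous. The (global) slope of $\ph$ at $x\in\dom\ph$ is
$$|\partial\ph|(x):=\sup_{x'\neq x}\frac{(\ph(x)-\ph(x'))^{+}}{d(x,x')}.$$
For a convex functional on a Hilbert space, it is the least norm of an
element of $\partial\ph(x)$.

\begin{defn}[Gradient flows]
\begin{em}
A continuous curve $v:[0,+\infty)\to\dom\ph$ is a \emph{gradient flow} of
$\ph$ if, for all $x\in\dom\ph$ and $0\leq s_{1}\leq s_{2}$,
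\begin{equation}
\frac12d^{2}(v(s_{2}),x)-\frac12d^{2}(v(s_{1}),x)\leq
\int_{s_{1}}^{s_{2}}\big(\ph(x)-\ph(v(s))\big)\,ds.
\label{EVI}
\end{equation}
\end{em}
\end{defn}

This is the evolution variational inequality of~\cite{ags,ms}. In the
Hilbert setting it is equivalent to $v'+\partial\ph(v)\ni0$, so that
$v(s(t))$ solves (\ref{pbm:p}). We describe (\ref{pbm:h}) in the same
spirit.

\begin{defn}[Inertial curves]\label{defn:inertial}
\begin{em}
Let $\uep:[0,+\infty)\to\dom\ph$ be continuous, and let
$K:[0,+\infty)\to[0,+\infty)$ be measurable and locally bounded. We say
that $\uep$ is an \emph{inertial curve} with kinetic energy $K$, and total
energy $E(t):=K(t)+\ph(\uep(t))$, if the following conditions hold.
\begin{itemize}
\item[(I1)] For all $t_{1}<t_{2}$ one has
$d(\uep(t_{1}),\uep(t_{2}))\leq\int_{t_{1}}^{t_{2}}\sqrt{2K(t)/\ep}\,dt$.
\item[(I2)] For all $t_{1}<t_{2}$ outside a null set which does not
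contain $0$,
$$E(t_{2})+\frac{2}{\ep}\int_{t_{1}}^{t_{2}}b(t)K(t)\,dt\leq E(t_{1}).$$
\item[(I3)] For every $x\in\dom\ph$, the function
$F(t):=\frac12d^{2}(\uep(t),x)$ satisfies
$$\ep F''+bF'\leq2K+\ph(x)-\ph(\uep)$$
in the sense of distributions in $(0,+\infty)$.
\end{itemize}
\end{em}
\end{defn}

For (\ref{pbm:h}) one takes $K=\frac{\ep}{2}|\uep'|^{2}$. Then (I2) is the
energy inequality, and (I3) comes from multiplying the equation by
$\uep-x$.

Given $u_{0}\in\dom\ph$, we fix $L\in(0,+\infty)$ and $D\in(0,+\infty]$
such that
$$|\partial\ph|(u_{0})\leq L,\qquad\qquad
\operatorname{dist}(u_{0},\operatorname{argmin}\ph)\leq D.$$
Thus $D=+\infty$ when $\ph$ has no minimizer. With $s(t)$ and $\tau(t)$ as
in (\ref{defn:s-tau}), we set
$$\ell(t):=\min\left\{L,\frac{D}{s(t)}\right\},\qquad\qquad
M(t):=\max_{0\leq r\leq t}\tau(r)\ell(r).$$

\begin{thm}[Error and decay-error estimates]\label{thm:main}
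Assume (\ref{hp:b}). Let $\uep$ be an inertial curve and let $v$ be a
gradient flow, with $\uep(0)=v(0)=u_{0}$. Set
$$u(t):=v(s(t)),\qquad\qquad N(t):=\sqrt{\tau(0)K(0)}+M(t).$$

Then for every $t\geq0$ we have
\begin{equation}
d(\uep(t),u(t))\leq CN(t),
\label{th:error}
\end{equation}
and for almost every $t\geq0$ we have
\begin{gather}
\tau(t)K(t)\leq CN(t)^{2},
\label{th:K}\\
|E(t)-\ph(u(t))|\leq CN(t)\left(\ell(t)+\frac{N(t)}{\tau(t)+s(t)}\right).
\label{th:energy}
\end{gather}
\end{thm}

Let us return to Hilbert spaces and convex functionals. Let $\mathcal{V}$
be a reflexive Banach space, continuously and densely embedded in $H$, with
$\dom\ph\subseteq\mathcal{V}$. An \emph{energy solution} of (\ref{pbm:h})
is a function $\uep\in L^{\infty}_{\rm loc}([0,+\infty);\mathcal{V})\cap
W^{1,\infty}_{\rm loc}([0,+\infty);H)$ with the following properties.
\begin{itemize}
\item The function $\xi:=-\ep\uep''-b\uep'$ belongs to
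$L^{1}_{\rm loc}([0,+\infty);\mathcal{V}')$, and for almost every $t$
$$\langle\xi(t),x-\uep(t)\rangle\leq\ph(x)-\ph(\uep(t))
\qquad\forall x\in\dom\ph.$$
\item The initial conditions hold, and so does (I2) with
$K=\frac{\ep}{2}|\uep'|^{2}$.
\end{itemize}
We also consider the relative energy
$$\mathcal{B}(t):=\ph(\uep(t))-\ph(u(t))-
\langle\partial^{\circ}\ph(u(t)),\uep(t)-u(t)\rangle\geq0,$$
where $\partial^{\circ}\ph$ is the subgradient of least norm.

\begin{cor}[Weak and critical dissipation]\label{cor:weak}
Let $b(t)=(1+t)^{-p}$ with $p\in[0,1]$, let $\ep\in(0,1/4]$, and assume
that $R:=|u_{1}|+L+D$ is finite. Let $u$ solve (\ref{pbm:p}).

Then every energy solution of (\ref{pbm:h}) satisfies
$$|\uep(t)-u(t)|\leq CR\,\ep\qquad\forall t\geq0,$$
and, for almost every $t\geq0$,
$$|\uep'(t)|\leq\frac{CR}{(1+t)^{p}},\qquad\quad
|E(t)-\ph(u(t))|+\mathcal{B}(t)\leq CR^{2}\frac{\ep}{(1+t)^{1+p}}.$$
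\end{cor}

\begin{cor}[Nesterov's flow]\label{cor:nesterov}
Let $\ph\in C^{1}(H)$ be convex, let $D<+\infty$, and let $\alpha\geq4$.
Let $w\in C^{1}([0,+\infty);H)\cap C^{2}((0,+\infty);H)$ solve
$$w''+\frac{\alpha}{t}w'+\nabla\ph(w)=0,\qquad w(0)=u_{0},\quad w'(0)=0,$$
and let $v$ be the gradient flow starting from $u_{0}$.

Then for every $t>0$ we have
$$\left|w(t)-v\Big(\frac{t^{2}}{2\alpha}\Big)\right|\leq C\frac{D}{\alpha},
\qquad
\left|\frac{|w'(t)|^{2}}{2}+\ph(w(t))-
\ph\Big(v\Big(\frac{t^{2}}{2\alpha}\Big)\Big)\right|\leq C\frac{D^{2}}{t^{2}}.$$
\end{cor}

These estimates cannot be improved, even on the real line. In the next
statement, an \emph{example} consists of a point $u_{0}\in H=\re$ and a
smooth convex function $\ph$ with Lipschitz derivative, compatible with the
given bounds $L$ and $D$.

\begin{thm}[Optimality]\label{thm:opt}
The following statements hold.
\begin{enumerate}
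\renewcommand{\labelenumi}{(\arabic{enumi})}
\item Assume (\ref{hp:b}), $\tau(0)L\leq D<+\infty$, and $u_{1}=0$. Then
the supremum of $\sup_{t}|\uep(t)-u(t)|$ over all examples is at least
$\frac{1}{16}\sup_{t}M(t)$.

\item Let $b$ and $\ep$ be as in Corollary~\ref{cor:weak}, and let
$L=D=u_{1}=1$. For every $t_{*}\geq1$ there is an example with
$$E(t_{*})-\ph(u(t_{*}))\geq\frac{\ep}{4(1+t_{*})^{1+p}}.$$

\item Let $b(t)=(1+t)^{-p}$ with $p>1$, let $L=D=1$, and let $u_{1}=0$.
For every $\ep>0$, the supremum of $\sup_{t}|\uep(t)-u(t)|$ over all
examples is at least $1$.

\item In Corollary~\ref{cor:nesterov} there are examples with
$\sup_{t}|w(t)-v(t^{2}/(2\alpha))|\geq D/(2\alpha+2)$.
\end{enumerate}
\end{thm}

Statement (1) and (\ref{th:error}) together give (\ref{th:intro}).

Our last result concerns the stochastic problem. Let $U\in C^{2}(\re^{n})$
be convex, and assume that $\pi:=e^{-U}dx$ is a probability measure. Let
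$B$ be a standard Brownian motion. The Langevin dynamics with mass $\ep$ is
\begin{equation}
dX_{t}=V_{t}\,dt,\qquad
\ep\,dV_{t}=-\nabla U(X_{t})\,dt-b(t)V_{t}\,dt+\sqrt{2b(t)}\,dB_{t},
\label{pbm:langevin}
\end{equation}
and the overdamped diffusion is
\begin{equation}
dZ_{s}=-\nabla U(Z_{s})\,ds+\sqrt2\,dB_{s}.
\label{pbm:overdamped}
\end{equation}
We write $W_{2}$ for the quadratic Wasserstein distance on the space
$\mathcal{P}_{2}(\re^{n})$ of probability measures with finite second
moment. The Fisher information of $\rho=r\pi$ is
$\mathcal{I}(\rho):=4\int|\nabla\sqrt{r}|^{2}d\pi$.

\begin{thm}[Small mass limit]\label{thm:langevin}
Assume (\ref{hp:b}). Let $X_{0}$ and $Z_{0}$ have the same law
$\rho_{0}\in\mathcal{P}_{2}(\re^{n})$. Let $V_{0}$ be a centered Gaussian
vector with covariance $\ep^{-1}I$, independent of $X_{0}$. Let $L$ and $D$
be positive numbers with $\mathcal{I}(\rho_{0})\leq L^{2}$ and
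$W_{2}(\rho_{0},\pi)\leq D$.

Then
$$W_{2}\big(\law(X_{t}),\law(Z_{s(t)})\big)\leq CM(t)\qquad\forall t\geq0.$$
In particular, the left-hand side is at most $C\ep L$ when $b\equiv1$, and
at most $C\ep(L+D)$ when $b(t)=(1+t)^{-p}$ with $p\in[0,1]$ and
$\ep\leq1/4$.
\end{thm}

A few comments on the scope of these results are in order.

\begin{rmk}
\begin{em}
For the energy (\ref{defn:kirchhoff}), Corollary~\ref{cor:weak} applies to
all data $(u_{0},u_{1})\in D(A)\times H$, with
$R=|u_{1}|+|A^{1/2}u_{0}|^{2\gamma}|Au_{0}|+|u_{0}|$. The operator need not
be coercive, the data may be degenerate, and the range of $\ep$ does not
depend on them. Since
$\mathcal{B}\geq\frac14|A^{1/2}u|^{2\gamma}|A^{1/2}(\uep-u)|^{2}$, the
corollary also controls the error in the energy norm. It applies as well to
Kirchhoff equations with any continuous, nonnegative, nondecreasing
nonlinearity, and to local equations such as
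$$\ep u_{tt}+b(t)u_{t}=\dive(|\nabla u|^{q-2}\nabla u),\qquad q>1.$$

We do not recover the higher order norms of~\cite{gg:de1,gg:de2}, or their
frequency-dependent exponents. In our generality the distance itself has no
decay, as the case $\ph\equiv0$, $u_{1}\neq0$ shows.
\end{em}
\end{rmk}

\begin{rmk}
\begin{em}
We make no claim on the existence of energy solutions. However,
(\ref{th:error}) has a meaning for every convex $\ph$, including obstacles
and the total variation. Indeed, replace $\ph$ by its Moreau envelopes.
This preserves the bounds $L$ and $D$, makes (\ref{pbm:h}) globally well
posed, and the corresponding gradient flows converge to
$v$~\cite{brezis}. By (\ref{th:K}), a subsequence of the second order
solutions converges weakly for every $t$. Every such limit satisfies
(\ref{th:error}).
\end{em}
\end{rmk}

\begin{rmk}
\begin{em}
The order $\ep$ in Theorem~\ref{thm:langevin} is optimal. If $\pi$ is the
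standard Gaussian and $\rho_{0}$ is a translate of $\pi$, both laws remain
translates of $\pi$. Their means solve (\ref{pbm:h}) and (\ref{pbm:p}) with
$\ph(x)=|x|^{2}/2$ and $u_{1}=0$. For $b\equiv1$ and fixed $t>0$, the error
is therefore $\ep|1-t|e^{-t}|u_{0}|+O(\ep^{2})$.

The critical case $p=1$ can be read as an acceleration result. After
rescaling time, it concerns the Langevin dynamics with unit mass and
friction $(\sqrt{\ep}+\ep t)^{-1}$. For every $S>0$, this process
reproduces the law of $Z_{S}$, with error $C\ep(L+D)$, at a time not larger
than $\sqrt{2S/\ep}$.
\end{em}
\end{rmk}

\subsection{Heuristics}\label{sec:heur}

Assume that $H$ is a Hilbert space, $\ph$ is smooth, and $b\equiv1$. Since
$(\uep+\ep\uep')'=-\nabla\ph(\uep)$, monotonicity gives
$$\frac{d}{dt}\,\frac12|\uep+\ep\uep'-u|^{2}\leq
-\ep\frac{d}{dt}\ph(\uep)-\ep\langle u',\uep'\rangle.$$
Each term on the right has an integral of order $\ep$, and this leads to an
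error of order $\sqrt{\ep}$. The two terms should almost cancel, because
they are close to $\ep|u'|^{2}$ and $-\ep|u'|^{2}$. The obvious way to see
it is an integration by parts, which brings in $u''$.

We use instead the forward averages
$$\bar u(t):=\int_{0}^{+\infty}e^{-r}u(t+\ep r)\,dr,\qquad
\Phi(t):=\int_{0}^{+\infty}e^{-r}\ph(u(t+\ep r))\,dr.$$
They satisfy $\ep\bar u'=\bar u-u$ and $\ep\Phi'=\Phi-\ph(u)$. Let
$$G:=\frac12|\uep-u|^{2}+\ep\langle\uep',\uep-\bar u\rangle+\ep(E-\Phi).$$
When we differentiate $G$, all terms containing $\uep'$ disappear, and we
are left with
$$G'=\langle\nabla\ph(u),\uep-u\rangle+
\langle\nabla\ph(\uep),\bar u-\uep\rangle+\ph(u)-\Phi.$$
By convexity this is at most $\ph(\bar u)-\Phi$, which is nonpositive by
Jensen's inequality. On the other hand $G(0)=O(\ep^{2})$, and $G$ controls
the square of the error up to $O(\ep^{2})$.

Two changes are needed in the general case. In a metric space we average
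squared distances instead of points. When $b$ decreases, the averaging
kernel and the clock of the gradient flow have to be chosen together, so
that the cancellation remains exact. The choice matters most for $p=1$,
where all dyadic time intervals can give contributions of the same size.

\section{Proofs}\label{sec:proofs}

\subsection{Previous results}

The first result is classical in Hilbert spaces~\cite{brezis}. For metric
spaces we refer to~\cite[Theorem~3.5]{ms}.

\begin{thmbibl}\label{thm:A}
Let $v$ be a gradient flow with $|\partial\ph|(v(0))<+\infty$. Then
$g(s):=|\partial\ph|(v(s))$ is nonincreasing in $[0,+\infty)$, and for all
$0\leq s_{1}\leq s_{2}$
$$d(v(s_{1}),v(s_{2}))\leq\int_{s_{1}}^{s_{2}}g(s)\,ds,\qquad
\ph(v(s_{1}))-\ph(v(s_{2}))=\int_{s_{1}}^{s_{2}}g(s)^{2}\,ds.$$
Moreover, the distance between two gradient flows is nonincreasing.
\end{thmbibl}

If $x$ is a minimizer of $\ph$, then Theorem~\ref{thm:A} and (\ref{EVI})
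give
$$\int_{0}^{+\infty}s\,g(s)^{2}\,ds\leq
\int_{0}^{+\infty}\big(\ph(v(s))-\ph(x)\big)\,ds\leq\frac12d^{2}(v(0),x).$$
Since $g$ is nonincreasing, for $v(0)=u_{0}$ we obtain
\begin{equation}
\int_{0}^{+\infty}s\,g(s)^{2}\,ds\leq\frac{D^{2}}{2},\qquad\qquad
g(s)\leq\min\left\{L,\frac{D}{s}\right\}.
\label{est:g}
\end{equation}

The second result is needed only for Theorem~\ref{thm:langevin}.
See~\cite[Sections~10.4 and~11.2]{ags} for (1),
\cite[Chapters~2 and~4]{villani} for (2), and~\cite{gross} for (3). We
write $\Ent(\cdot|\cdot)$ for the relative entropy, and $\mathcal{G}$ for
the standard Gaussian measure on $\re^{n}$.

\begin{thmbibl}\label{thm:B}
Let $U$ and $\pi$ be as in Section~\ref{sec:main}.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item On $(\mathcal{P}_{2}(\re^{n}),W_{2})$, the slope of
$\ph:=\Ent(\cdot|\pi)$ is $\sqrt{\mathcal{I}}$. If
$\law(Z_{0})\in\dom\ph$, then $s\mapsto\law(Z_{s})$ is a gradient flow of
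$\ph$.

\item Let $\rho,\sigma\in\mathcal{P}_{2}(\re^{n})$ have densities, denoted
by the same letters, with $\rho>0$. There is a convex function
$\psi:\re^{n}\to\re$ whose gradient is an optimal map from $\rho$ to
$\sigma$. The density $S$ of the absolutely continuous part of $D^{2}\psi$
satisfies $\sigma(\nabla\psi)\det S=\rho$ almost everywhere.

\item For every smooth positive probability density $f$ with respect to
$\mathcal{G}$, one has
$2\Ent(f\mathcal{G}|\mathcal{G})\leq\int|\nabla f|^{2}f^{-1}\,d\mathcal{G}$.
\end{enumerate}
\end{thmbibl}

\subsection{Preliminary estimates}\label{sec:prelim}

In the proof of Theorem~\ref{thm:main} we may assume that $\ep=1$. Indeed,
let us divide $\ph$, $K$, $b$ and $L$ by $\ep$, and replace $v(s)$ by
$v(s/\ep)$. Then $s(t)$ and $\tau(t)$ are multiplied by $\ep$, while $u(t)$
and $N(t)$ do not change. Assumptions and conclusions are preserved.

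We fix $T>0$. We set $\beta(t):=1/b(\min\{t,T\})$, so that $\beta$ is
Lipschitz continuous with $0\leq\beta'\leq1/4$. On $[0,T]$ we have
$s'=\beta$ and $\tau=\beta^{2}$. We then define
$$P(t):=\exp\int_{0}^{t}\frac{dr}{\beta(r)},\qquad
a(t):=P(t)\int_{t}^{+\infty}\frac{dr}{P(r)},\qquad
\theta(t):=\int_{0}^{t}a(1-2a')\,dr.$$
For a function $f$ with at most polynomial growth, we consider its forward
average
$$\Av_{t}[f]:=\frac{P(t)}{a(t)}\int_{t}^{+\infty}\frac{f(r)}{P(r)}\,dr.$$
This is the integral of $f$ with respect to a probability measure on
$[t,+\infty)$.

\begin{lemma}\label{lemma:weights}
For every $t\geq0$ we have
\begin{equation}
a'=\frac{a}{\beta}-1,\qquad\beta\leq a\leq\frac43\beta,\qquad
0\leq a'\leq\frac13,\qquad\frac{\beta}{3}\leq\theta'\leq a,
\label{est:a}
\end{equation}
and $a$ is constant in $[T,+\infty)$. In $[0,T]$ we have
\begin{equation}
\frac{s}{3}\leq\theta\leq s\leq\theta+a^{2}.
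\label{est:theta}
\end{equation}
Finally, if $f$ is locally Lipschitz and $f'$ has at most polynomial
growth, then
\begin{equation}
a(t)\frac{d}{dt}\Av_{t}[f]=\Av_{t}[f]-f(t)=\Av_{t}[af'].
\label{eqn:av}
\end{equation}
In particular, $\Av_{t}[a\theta']=a(t)^{2}$.
\end{lemma}

\paragraph{\textmd{\emph{Proof}}}
The formula for $a'$ follows from the definition. For $r\geq t$ we have
$\beta(t)\leq\beta(r)\leq\beta(t)+(r-t)/4$, hence
$$e^{-(r-t)/\beta(t)}\leq\frac{P(t)}{P(r)}\leq
\left(1+\frac{r-t}{4\beta(t)}\right)^{-4}.$$
An integration in $r$ gives $\beta\leq a\leq4\beta/3$, and the rest of
(\ref{est:a}) follows. For $t\geq T$ the first inequality is an equality,
so that $a(t)=\beta(T)$.

Since $a-\beta=\beta a'$, the function $\beta-\theta'=(2a-\beta)a'$ lies
between $0$ and $(a^{2})'$. Together with $\theta'\geq\beta/3$, this proves
(\ref{est:theta}).

Let $q:=a/P$. Then $q'=-1/P=-q/a$, and
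\begin{equation}
\Av_{t}[f]=-\frac{1}{q(t)}\int_{t}^{+\infty}f(r)q'(r)\,dr.
\label{eqn:av-q}
\end{equation}
The two identities in (\ref{eqn:av}) follow by differentiating and by
integrating by parts. The choice $f=a^{2}$ gives
$\Av_{t}[a^{2}(1-2a')]=a(t)^{2}$.\qed
\medskip

Next we read the gradient flow with the clock $\theta$. We set
$$z(t):=v(\theta(t)),\qquad\omega(t):=g(\theta(t)),\qquad
\Phi(t):=\Av_{t}[\ph(z)],$$
and
$$\Lambda^{2}:=a(0)^{4}\omega(0)^{2}+\int_{0}^{T}(a^{4})'\omega^{2}\,dt.$$

\begin{lemma}\label{lemma:flow}
We have $\Lambda^{2}\leq40M(T)^{2}$. For every $t\geq0$ we have
\begin{equation}
a^{2}\omega\leq\Lambda,\qquad
0\leq\ph(z)-\Phi\leq a^{2}\omega^{2},\qquad
\Av_{t}\big[d^{2}(z(t),z(\cdot))\big]\leq2\Lambda^{2}.
\label{est:flow}
\end{equation}
In $[0,T]$ we have
\begin{equation}
d(z,u)\leq\Lambda,\qquad\qquad0\leq a^{2}(\ph(z)-\ph(u))\leq\Lambda^{2}.
\label{est:shift}
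\end{equation}
\end{lemma}

\paragraph{\textmd{\emph{Proof}}}
Let $k\geq0$ be nonincreasing, and let $f_{1}\leq f_{2}$ be nondecreasing
$C^{1}$ functions on $[0,T]$. Then
$$f_{1}(0)k(0)+\int_{0}^{T}f_{1}'k\,dt\leq
f_{2}(0)k(0)+\int_{0}^{T}f_{2}'k\,dt,$$
because $k$ is a superposition of indicator functions of intervals starting
at $0$. We apply this with
$$k:=g(s/3)^{2},\qquad f_{1}:=a^{4},\qquad
f_{2}:=4M(T)^{2}\big(L^{-2}+s^{2}D^{-2}\big).$$
Here $f_{1}\leq4\tau^{2}\leq f_{2}$ by (\ref{est:a}) and the definition of
$M$, and $\omega^{2}\leq k$ by (\ref{est:theta}). In view of
(\ref{est:g}) we find
$$\Lambda^{2}\leq4M(T)^{2}\left(1+\frac{2}{D^{2}}
\int_{0}^{+\infty}s\,g(s/3)^{2}\,ds\right)\leq40M(T)^{2},$$
where the integral term is absent if $D=+\infty$.

The bound $a^{2}\omega\leq\Lambda$ holds because $\omega$ is nonincreasing,
while $a$ is nondecreasing and constant after $T$. Since
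$\ph(z)'=-\theta'\omega^{2}$, Lemma~\ref{lemma:weights} gives
$$0\leq\ph(z(t))-\Phi(t)=\Av_{t}[a\theta'\omega^{2}]\leq
\omega(t)^{2}a(t)^{2}.$$
For $r\geq t$ we have
$$d(z(t),z(r))\leq\int_{t}^{r}\theta'\omega\leq
\Lambda\int_{t}^{r}\frac1a=\Lambda\log\frac{q(t)}{q(r)}.$$
By (\ref{eqn:av-q}), the average of the square of this logarithm is
$\int_{0}^{1}\log^{2}x\,dx=2$. This completes the proof of
(\ref{est:flow}).

Finally, $0\leq s-\theta\leq a^{2}$ in $[0,T]$. Hence
$d(z,u)\leq a^{2}\omega$ and $0\leq\ph(z)-\ph(u)\leq a^{2}\omega^{2}$,
which proves (\ref{est:shift}).\qed

\subsection{Proof of Theorem~\ref{thm:main}}

We keep the notation of Section~\ref{sec:prelim}, and we write
$N:=N(T)$. Thus $\Lambda\leq CN$ and $a(0)^{2}K(0)\leq CN^{2}$. By (I1),
the curve $\uep$ is locally Lipschitz. The function $\ph(\uep)$ is bounded
below by $\ph(u_{0})-L\,d(\uep,u_{0})$, and is essentially bounded above by
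$E(0)$.

\subsubsection{The Lyapunov function}

Let us set
$$F(t,r):=\frac12d^{2}(\uep(t),z(r)),\qquad
\Psi(t,r):=2K(t)+\ph(z(r))-\ph(\uep(t)).$$
For fixed $r$, condition (I3) says that
$\partial_{t}(P\,\partial_{t}F)\leq P\Psi$ in $(0,T)$. Therefore
$F(\cdot,r)$ has a left derivative $F^{-}(t,r)$ at every $t\in(0,T)$, and
\begin{equation}
P(t_{2})F^{-}(t_{2},r)-P(t_{1})F^{-}(t_{1},r)\leq
\int_{t_{1}}^{t_{2}}P(t)\Psi(t,r)\,dt
\label{est:F-}
\end{equation}
whenever $0<t_{1}\leq t_{2}<T$. The function $F^{-}$ is Borel measurable,
and grows at most linearly in $r$. We define
$$\delta(t):=d(\uep(t),z(t)),\qquad
Q(t):=a(t)\Av_{t}[F^{-}(t,\cdot)]=
P(t)\int_{t}^{+\infty}\frac{F^{-}(t,r)}{P(r)}\,dr,$$
and
$$G:=\frac{\delta^{2}}{2}+Q+a^{2}(E-\Phi).$$
We estimate the increment of each of the three terms between two times
$t_{1}<t_{2}$ in $(0,T)$, chosen outside the null set in (I2).

\paragraph{\textmd{\emph{First term}}}
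By (\ref{EVI}) with $x=\uep(t-h)$, for small $h>0$ we have
\begin{multline*}
F(t,t)-F(t-h,t-h)\leq F(t,t)-F(t-h,t)\\
+\int_{t-h}^{t}\theta'(r)\big(\ph(\uep(t-h))-\ph(z(r))\big)\,dr.
\end{multline*}
We divide by $h$, integrate in $t$, and let $h\to0^{+}$. By dominated
convergence and the continuity of translations in $L^{1}$, we get
\begin{equation}
\left[\frac{\delta^{2}}{2}\right]_{t_{1}}^{t_{2}}\leq
\int_{t_{1}}^{t_{2}}\Big(F^{-}(t,t)+\theta'\big(\ph(\uep)-\ph(z)\big)\Big)dt.
\label{est:first}
\end{equation}

\paragraph{\textmd{\emph{Second term}}}
For $r\geq t_{2}$ we use (\ref{est:F-}) as it is. For $r\in(t_{1},t_{2})$
we use it with $r$ in place of $t_{2}$, which gives
$$-P(t_{1})F^{-}(t_{1},r)\leq-P(r)F^{-}(r,r)+
\int_{t_{1}}^{r}P(t)\Psi(t,r)\,dt.$$
We divide both inequalities by $P(r)$, integrate in $r$, and add the
results. By Fubini's theorem,
\begin{equation}
\big[Q\big]_{t_{1}}^{t_{2}}\leq\int_{t_{1}}^{t_{2}}
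\Big(-F^{-}(t,t)+a\big(2K+\Phi-\ph(\uep)\big)\Big)dt.
\label{est:second}
\end{equation}

\paragraph{\textmd{\emph{Third term}}}
From (I2) and (\ref{eqn:av}) we obtain
\begin{equation}
\big[a^{2}(E-\Phi)\big]_{t_{1}}^{t_{2}}\leq\int_{t_{1}}^{t_{2}}
\Big(2aa'\big(K+\ph(\uep)-\Phi\big)-\frac{2a^{2}}{\beta}K
-a\big(\Phi-\ph(z)\big)\Big)dt.
\label{est:third}
\end{equation}

\paragraph{\textmd{\emph{Cancellation}}}
Let us add (\ref{est:first}), (\ref{est:second}) and (\ref{est:third}).
The terms $F^{-}(t,t)$ cancel. The coefficient of $K$ is
$2a(1+a'-a/\beta)=0$, and the coefficient of $\ph(\uep)$ is
$\theta'-a+2aa'=0$. What remains depends only on the gradient flow, and
(\ref{est:flow}) gives
\begin{equation}
G(t_{2})-G(t_{1})\leq\int_{t_{1}}^{t_{2}}2aa'\big(\ph(z)-\Phi\big)\,dt\leq
\int_{0}^{T}2a^{3}a'\omega^{2}\,dt\leq\frac{\Lambda^{2}}{2}.
\label{est:G-incr}
\end{equation}

\subsubsection{Error estimates}

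Let $Y(t):=\Av_{t}[F(t,\cdot)]$ and $y(t):=\sqrt{2Y(t)}$. Minkowski's
inequality and (\ref{est:flow}) imply that
\begin{equation}
|y-\delta|\leq\sqrt2\,\Lambda.
\label{est:y-delta}
\end{equation}
The function $Y$ is Lipschitz continuous in $[0,T]$. Computing its left
derivative by dominated convergence, we find that almost everywhere
\begin{equation}
aY'=Q+Y-\frac{\delta^{2}}{2}.
\label{eqn:Y}
\end{equation}
At every Lebesgue point of $\sqrt{K}$, condition (I1) yields
$|F^{-}(t,r)|\leq d(\uep(t),z(r))\sqrt{2K(t)}$ for all $r$. Therefore
\begin{equation}
|Q|\leq ay\sqrt{2K}\leq\frac{a^{2}K}{2}+y^{2}
\label{est:Q}
\end{equation}
almost everywhere.

Now we let $t_{1}\to0^{+}$, avoiding the exceptional null sets. We have
$\delta(t_{1})\to0$ and $y(t_{1})\to y(0)\leq\sqrt2\,\Lambda$. Moreover
$E(t_{1})\leq E(0)$, and hence $K(t_{1})\leq K(0)+L\,d(\uep(t_{1}),u_{0})$.
Finally, $a(0)^{2}(\ph(u_{0})-\Phi(0))\leq\Lambda^{2}$ by
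(\ref{est:flow}). It follows that $\limsup G(t_{1})\leq CN^{2}$, and
(\ref{est:G-incr}) gives
\begin{equation}
G\leq CN^{2}\qquad\mbox{almost everywhere in }(0,T).
\label{est:G-above}
\end{equation}

To estimate $G$ from below, we use the definition of slope at the point
$z(t)$. Together with (\ref{est:flow}), it gives
\begin{equation}
a^{2}\big(\ph(\uep)-\Phi\big)\geq a^{2}\big(\ph(\uep)-\ph(z)\big)\geq
-a^{2}\omega\delta\geq-\Lambda\delta.
\label{est:slope}
\end{equation}
Hence, by (\ref{eqn:Y}),
\begin{equation}
G\geq\frac{\delta^{2}}{2}+Q+a^{2}K-\Lambda\delta=
aY'+\big(\delta^{2}-Y-\Lambda\delta\big)+a^{2}K.
\label{est:G-below}
\end{equation}
By (\ref{est:y-delta}) we have
$\frac32Y=\frac34y^{2}\leq\frac78\delta^{2}+C\Lambda^{2}$. Thus the term in
parentheses is at least $Y/2-C\Lambda^{2}$, and we conclude that
$$aY'+\frac{Y}{2}\leq CN^{2}$$
almost everywhere. Since $Y(0)\leq\Lambda^{2}$, this implies
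$Y\leq CN^{2}$ in $[0,T]$, and therefore $\delta\leq CN$.

The first inequality in (\ref{est:G-below}), combined with (\ref{est:Q})
and (\ref{est:G-above}), now gives $a^{2}K\leq CN^{2}$ and
$|Q|\leq CN^{2}$. Using also (\ref{est:slope}), we find
$$-\Lambda\delta\leq a^{2}\big(E-\ph(z)\big)\leq a^{2}(E-\Phi)\leq
G+|Q|\leq CN^{2}.$$
It remains to replace $z$ by $u$ by means of (\ref{est:shift}). Since
$\tau\leq a^{2}\leq2\tau$, we have proved that
\begin{equation}
d(\uep,u)\leq CN,\qquad\qquad a^{2}K+a^{2}|E-\ph(u)|\leq CN^{2}.
\label{est:basic}
\end{equation}
The first estimate holds everywhere in $[0,T]$, and the second one almost
everywhere. The function $N(\cdot)$ is continuous. Letting $T$ vary among
the rational numbers, we obtain (\ref{th:error}) and (\ref{th:K}).

\subsubsection{Decay-error estimate}

Let $t\in(0,T)$ be outside the exceptional null sets, and set $x:=u(t)$.
By (\ref{est:g}) and (\ref{est:basic}),
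$$E(t)-\ph(x)\geq-g(s(t))\,d(\uep(t),x)\geq-CN\ell(t).$$
This is one half of (\ref{th:energy}). For the other half we may assume
that $E(t)>\ph(x)$.

Let $t_{1}<t$ be also outside the exceptional sets, and such that
$h:=s(t)-s(t_{1})\leq s(t)/2$. For $r\in[t_{1},t]$ we set
$$F_{x}(r):=\frac12d^{2}(\uep(r),x),\qquad
c(r):=\frac32a(t_{1})^{2}+\int_{t_{1}}^{r}a,$$
and
$$J:=F_{x}+aF_{x}^{-}+c\,\big(E-\ph(x)\big),$$
where $F_{x}^{-}$ is the left derivative. Since $a'\leq1/3$, we have
$c\geq\frac32a^{2}\geq\frac32a\beta$. Moreover
$(F_{x}+aF_{x}')'=a(F_{x}''+F_{x}'/\beta)$. Therefore (I2) and (I3) imply,
in the sense of measures, that
$$J'\leq a\big(2K+\ph(x)-\ph(\uep)\big)+a\big(K+\ph(\uep)-\ph(x)\big)
-\frac{2c}{\beta}K=\left(3a-\frac{2c}{\beta}\right)K\leq0.$$
Thus $J(t)\leq J(t_{1})$.

By (I1), at both times we have $a|F_{x}^{-}|\leq F_{x}+a^{2}K$. Since
$c(t)\geq a(t_{1})^{2}+h$, it follows from (\ref{est:basic}) that
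$$J(t)\geq\big(a(t_{1})^{2}+h\big)\big(E(t)-\ph(x)\big)-CN^{2}.$$
On the interval $[s(t_{1}),s(t)]$ we have $g\leq2\ell(t)$. Hence
Theorem~\ref{thm:A} and (\ref{est:basic}) give
$$d(\uep(t_{1}),x)\leq CN+2h\ell(t),\qquad
E(t_{1})-\ph(x)\leq\frac{CN^{2}}{a(t_{1})^{2}}+4h\ell(t)^{2},$$
so that
$$J(t_{1})\leq CN^{2}+C\big(a(t_{1})^{2}+h\big)h\ell(t)^{2}.$$
Comparing the two bounds on $J$, we obtain
$$E(t)-\ph(x)\leq C\left(\frac{N^{2}}{h}+h\ell(t)^{2}\right).$$
This holds for almost every $h\in(0,s(t)/2]$, and then for all of them by
continuity. The choice $h:=\min\{s(t)/2,N/\ell(t)\}$ yields
$$E(t)-\ph(x)\leq CN\left(\ell(t)+\frac{N}{s(t)}\right).$$
We use this bound when $s(t)\geq\tau(t)$, and (\ref{est:basic}) otherwise.
Letting $T$ vary as before, we obtain (\ref{th:energy}).\qed

\subsection{Proof of Corollaries~\ref{cor:weak} and~\ref{cor:nesterov}}

\paragraph{\textmd{\emph{Weak and critical dissipation}}}
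Every energy solution is an inertial curve. Indeed (I1) and (I2) are
immediate. Given $x\in\dom\ph$, let $F:=\frac12|\uep-x|^{2}$. A
mollification in time justifies the identity
$F''=|\uep'|^{2}+\langle\uep'',\uep-x\rangle$, and therefore
$$\ep F''+bF'=2K+\langle\xi,x-\uep\rangle\leq2K+\ph(x)-\ph(\uep).$$

Condition (\ref{hp:b}) holds because $\ep p\leq1/4$. We have
\begin{equation}
\frac{\tau(t)}{\ep}=(1+t)^{2p}\leq(1+t)^{1+p}\leq1+2s(t),
\qquad\mbox{hence}\qquad M(t)\leq\ep(L+2D).
\label{est:M-p}
\end{equation}
Since $\tau(0)K(0)=\ep^{2}|u_{1}|^{2}/2$, we get $N(t)\leq2\ep R$. The
bounds on $\uep-u$ and $\uep'$ are then (\ref{th:error}) and (\ref{th:K}).
Furthermore,
$$\ell(t)\leq\frac{R}{1+s(t)},\qquad\qquad
\frac{\ep}{\tau(t)+s(t)}\leq\frac{\ep}{\ep+s(t)}\leq\frac{1}{1+s(t)}.$$
The bound on $E-\ph(u)$ thus follows from (\ref{th:energy}) and
(\ref{est:M-p}). Finally,
$\mathcal{B}\leq E-\ph(u)+\ell\,|\uep-u|$.\qed

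\paragraph{\textmd{\emph{Nesterov's flow}}}
We apply Theorem~\ref{thm:main} on $[t_{0},+\infty)$, where $t_{0}>0$, with
$\ep=1$, $b(t)=\alpha/t$, and initial point $w(t_{0})$. Condition
(\ref{hp:b}) holds because $\alpha\geq4$. In this case
$$s(t)=\frac{t^{2}-t_{0}^{2}}{2\alpha},\qquad\qquad
\tau(t)=\frac{t_{0}^{2}}{\alpha^{2}}+\frac{2s(t)}{\alpha}.$$
As $t_{0}\to0^{+}$, the slope at $w(t_{0})$ remains bounded, and the
distance from the minimizers is at most $D+o(1)$. Hence
$N(t)\leq2D/\alpha+o(1)$. By Theorem~\ref{thm:A}, the gradient flow
starting from $w(t_{0})$ converges uniformly to $v$. All the functions
involved are continuous, so the conclusion follows by passing to the limit
in (\ref{th:error}) and (\ref{th:energy}).\qed

\subsection{Proof of Theorem~\ref{thm:opt}}

For $0<k\leq L$, let $\ph_{k}:\re\to\re$ be a smooth convex function with
Lipschitz derivative, with a minimum at $0$, and with $\ph_{k}'=k$ in
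$[D/2,+\infty)$. In statements (1), (2) and (4) we take $\ph=\ph_{k}$ and
$u_{0}=D$. The gradient flow is then $v(s)=D-ks$ as long as $ks\leq D/2$.

\paragraph{\textmd{\emph{Statement (1)}}}
We reduce to $\ep=1$ as in Section~\ref{sec:prelim}, and we set
$\beta:=1/b$ on the whole half-line. Given $t_{*}>0$, we choose
$k:=\min\{L,D/(2s(t_{*}))\}$. Let $\eta>0$ be the solution of
$$\eta'=\beta'-\frac{\eta}{\beta},\qquad\eta(0)=\beta(0).$$
A direct computation shows that
\begin{equation}
\uep(t)=u(t)+k\int_{0}^{t}\eta(r)\,dr\qquad\forall t\in[0,t_{*}].
\label{eqn:ramp}
\end{equation}
Since $\eta=\beta\beta'-\beta\eta'$ and $\beta'\eta\geq0$, an integration
by parts gives
$$\int_{0}^{t}\eta(r)\,dr\geq\frac{\beta(t)^{2}+\beta(0)^{2}}{2}
-\beta(t)\eta(t).$$
Let $\lambda(t):=\int_{0}^{t}b$. From $0\leq\beta'\leq1/4$ we deduce that
$\lambda(t)\to+\infty$, that $\beta\leq\beta(0)e^{\lambda/4}$, and that
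$(\eta-\beta/4)'\leq-b\,(\eta-\beta/4)$. Hence
$$\beta\eta\leq\frac{\beta^{2}}{4}+\beta(0)^{2}e^{-3\lambda/4}.$$
Let $t_{1}$ be defined by $\lambda(t_{1})=1$. Since $e^{-3/4}<1/2$, for
every $t_{*}\geq t_{1}$ we obtain
$$\uep(t_{*})-u(t_{*})\geq\frac{k\,\tau(t_{*})}{4}\geq
\frac{\tau(t_{*})\ell(t_{*})}{8}.$$
It remains to control $\tau\ell$ before $t_{1}$. We have
$$s(t_{1})=\int_{0}^{t_{1}}\tau b\leq\tau(t_{1})\leq2\tau(0)\leq\frac{2D}{L}.$$
Thus $\tau(t)\ell(t)\leq\tau(t_{1})L\leq2\tau(t_{1})\ell(t_{1})$ for every
$t\leq t_{1}$, and the statement follows.

\paragraph{\textmd{\emph{Statement (2)}}}
Let $k:=\frac12(1+t_{*})^{-1-p}$, so that $ks(t_{*})\leq1/2$. When
$u_{1}=0$, formula (\ref{eqn:ramp}), applied after the same reduction,
shows that $\uep\geq u\geq1/2$ in $[0,t_{*}]$. In this region the equation
is affine. Passing to $u_{1}=1$ therefore adds to $\uep(t)$ the quantity
$$\int_{0}^{t}\exp\left(-\frac1\ep\int_{0}^{r}b\right)dr\geq
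\ep\big(1-e^{-t/\ep}\big).$$
Hence $\uep(t_{*})-u(t_{*})\geq\ep/2$, and
$E(t_{*})-\ph(u(t_{*}))\geq k\ep/2$.

\paragraph{\textmd{\emph{Statement (3)}}}
Let $\ph(x):=kx^{2}/2$ with $0<k\leq1$, and let $u_{0}=1$. The function
$x_{k}(r):=\uep(r\sqrt{\ep/k})$ solves
$$x_{k}''+b_{k}x_{k}'+x_{k}=0,\qquad
b_{k}(r):=\frac{1}{\sqrt{\ep k}}\left(1+r\sqrt{\ep/k}\right)^{-p}.$$
The energy inequality gives $|x_{k}|\leq1$, and then the equation gives
$|x_{k}'(r)|\leq r$. Since $p>1$, we have $b_{k}\to0$ locally uniformly in
$(0,+\infty)$ as $k\to0^{+}$. It follows that $x_{k}(r)\to\cos r$. Thus
$\uep$ takes values arbitrarily close to $-1$, while $u$ is positive.

\paragraph{\textmd{\emph{Statement (4)}}}
As long as $kt^{2}/(2\alpha)\leq D/2$, we have
$w(t)=D-kt^{2}/(2\alpha+2)$. When equality holds, the difference
$w(t)-v(t^{2}/(2\alpha))$ equals $D/(2\alpha+2)$.\qed

\subsection{Proof of Theorem~\ref{thm:langevin}}

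We may assume that $\ep=1$. Indeed, the process
$(X_{\sqrt{\ep}t},\sqrt{\ep}\,V_{\sqrt{\ep}t})$ solves
(\ref{pbm:langevin}) with unit mass and friction
$b(\sqrt{\ep}t)/\sqrt{\ep}$. This change of time preserves (\ref{hp:b})
and the values of $s$ and $\tau$.

\subsubsection{Regular data}

We first assume that $U$ is smooth, with bounded derivatives of every order
$\geq2$. We also assume that $\rho_{0}=r_{0}\pi$, where $r_{0}>0$ is smooth
and constant outside a compact set. We prove that $\rho(t):=\law(X_{t})$ is
an inertial curve for $\ph=\Ent(\cdot|\pi)$, with $K(0)=0$. The conclusion
then follows from Theorem~\ref{thm:main} and Theorem~\ref{thm:B}(1).

The verification follows the method of~\cite{lu,lilu}, and we do not claim
it as new. We include it because we need a variable friction, and the exact
coefficient $2$ in front of $K$ in (I3).

The law of $(X_{t},V_{t})$ has a density $h(t,x,w)$ with respect to
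$\pi\otimes\mathcal{G}$, which solves
$$\partial_{t}h+w\cdot\nabla_{x}h-\nabla U\cdot\nabla_{w}h=
b(t)\big(\Delta_{w}h-w\cdot\nabla_{w}h\big),\qquad h(0,x,w)=r_{0}(x).$$
By the Feynman--Kac formula, $h$ is the expectation of $r_{0}$ along a
stochastic flow whose drift has bounded derivatives of all orders. Thus $h$
lies between two positive constants, and its derivatives in $(x,w)$ are
bounded on bounded time intervals.

Let $\mu_{t,x}$ be the conditional law of $V_{t}$ given $X_{t}=x$, and let
$m(t,x)$ and $\Sigma(t,x)$ be its mean and its covariance matrix. On
bounded time intervals, $m$ and $\Sigma$ are bounded together with their
derivatives in $x$, and $\Sigma$ is uniformly positive definite. We
identify $\rho(t)$ with its Lebesgue density. Taking moments in $w$, we
find
\begin{gather}
\partial_{t}\rho+\dive(\rho m)=0,\label{eqn:cont}\\
\partial_{t}m+(m\cdot\nabla)m=-\frac{\dive(\rho\Sigma)}{\rho}-\nabla U-bm.
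\label{eqn:acc}
\end{gather}
The right-hand side of (\ref{eqn:acc}) is continuous, and grows at most
linearly in $x$. By (\ref{eqn:cont}), the flow of the vector field $m$
transports $\rho(t_{0})$ to $\rho(t)$.

We define the kinetic energy as
$$K(t):=\int\Ent(\mu_{t,x}|\mathcal{G})\,\rho(t,x)\,dx.$$
It is continuous in $t$, and $K(0)=0$.

\paragraph{\textmd{\emph{Conditions (I1) and (I2)}}}
Among the measures with given mean and covariance, the Gaussian one
minimizes $\Ent(\cdot|\mathcal{G})$. Therefore
\begin{equation}
2K\geq\int\big(|m|^{2}+\tr\Sigma-n-\log\det\Sigma\big)\rho\,dx\geq
\int|m|^{2}\rho\,dx,
\label{est:gauss}
\end{equation}
and (I1) follows from (\ref{eqn:cont}). By the chain rule for the entropy,
$E=\iint h\log h\,d\pi\,d\mathcal{G}$. Applying Theorem~\ref{thm:B}(3) to
each $\mu_{t,x}$, we get
$$E'=-b\iint\frac{|\nabla_{w}h|^{2}}{h}\,d\pi\,d\mathcal{G}\leq-2bK,$$
which gives (I2).

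\paragraph{\textmd{\emph{Condition (I3)}}}
Let $\sigma\in\dom\ph$, and let $F(t):=\frac12W_{2}^{2}(\rho(t),\sigma)$.
We fix $t_{0}>0$, and we take $\psi$ and $S$ as in Theorem~\ref{thm:B}(2)
for the pair $(\rho(t_{0}),\sigma)$. Let $\Theta_{t}$ be the flow of $m$,
with $\Theta_{t_{0}}(x)=x$. Then
$$F(t)\leq\widetilde F(t):=
\frac12\int|\Theta_{t}(x)-\nabla\psi(x)|^{2}\rho(t_{0},x)\,dx,$$
with equality at $t=t_{0}$. The function $\widetilde F$ is of class
$C^{2}$. By (\ref{eqn:acc}), at $t=t_{0}$ we have
\begin{equation}
\widetilde F''+b\widetilde F'=\int|m|^{2}\rho\,dx
-\int\big(\dive(\rho\Sigma)+\rho\nabla U\big)\cdot(x-\nabla\psi)\,dx.
\label{eqn:Ftilde}
\end{equation}

The convexity of $U$ gives
$-\nabla U\cdot(x-\nabla\psi)\leq U(\nabla\psi)-U(x)$. For the other term,
let $\chi_{j}$ be cut-off functions increasing to $1$, with
$|\nabla\chi_{j}|\leq1/j$. The singular part of $D^{2}\psi$ is nonnegative,
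and $x-\nabla\psi\in L^{2}(\rho)$. An integration by parts thus yields
$$-\int\chi_{j}\dive(\rho\Sigma)\cdot(x-\nabla\psi)\,dx\leq
\int\chi_{j}\tr\big(\Sigma(I-S)\big)\rho\,dx+o(1).$$
The eigenvalues of $\Sigma S$ are positive, so that
$\tr(\Sigma S)\geq n+\log\det(\Sigma S)$. Hence
$$\tr\big(\Sigma(I-S)\big)\leq\tr\Sigma-n-\log\det\Sigma
+\log\sigma(\nabla\psi)-\log\rho.$$
The right-hand side belongs to $L^{1}(\rho)$, because $\rho$ and $\sigma$
have finite entropy and finite second moments. We let $j\to+\infty$, insert
these bounds into (\ref{eqn:Ftilde}), and use (\ref{est:gauss}). We obtain
$$\widetilde F''+b\widetilde F'\leq2K+\ph(\sigma)-\ph(\rho)
\qquad\mbox{at }t=t_{0}.$$

The right-hand side is a continuous function of time. Let $F_{0}$ be a
solution of the corresponding equality. Let us regard $F-F_{0}$ as a
function of the variable $\int_{0}^{t}\exp(-\int_{0}^{r}b)\,dr$. It is
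continuous, and at each point it is touched from above by a $C^{2}$
function whose second derivative at that point is nonpositive. It is
therefore concave, and this is equivalent to (I3).

\subsubsection{General data}

The constant that we have obtained is universal, and $W_{2}$ is lower
semicontinuous under weak convergence. So it is enough to approximate, in
two steps.

First, let $U$ be general and let $r_{0}$ be as above. Let $U_{j}$ be a
mollified Moreau envelope of $U$, normalized so that
$\pi_{j}:=e^{-U_{j}}dx$ is a probability measure. These convex functions
can be chosen with bounded derivatives of every order $\geq2$, and
convergent to $U$ in $C^{1}_{\rm loc}$. A convex function with $e^{-U}$
integrable grows at least linearly, and the $U_{j}$ inherit such a lower
bound uniformly in $j$. By dominated convergence, $\pi_{j}$ and the
normalized measures $r_{0}\pi_{j}$ converge in total variation and in
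$W_{2}$, and the Fisher informations converge as well. Equations
(\ref{pbm:langevin}) and (\ref{pbm:overdamped}) have locally Lipschitz
coefficients. Their solutions do not explode, as shown by the Lyapunov
functions $U(x)+|w|^{2}/2$ and $|x|^{2}$. The locally uniform convergence
of the drifts then implies the weak convergence of the laws at each time,
and the estimate passes to the limit.

Second, let $\rho_{0}=r_{0}\pi$ be general. By truncation and
mollification, there are functions $f_{j}\in C^{\infty}_{c}(\re^{n})$ such
that $(1+|x|)(f_{j}-\sqrt{r_{0}})$ and $\nabla(f_{j}-\sqrt{r_{0}})$ tend to
$0$ in $L^{2}(\pi)$. Let $\rho_{0,j}$ be the probability measure
proportional to $(f_{j}^{2}+1/j)\pi$. Then $\rho_{0,j}\to\rho_{0}$ in total
variation and in $W_{2}$, and
$\limsup\mathcal{I}(\rho_{0,j})\leq\mathcal{I}(\rho_{0})$. The laws at
later times also converge in total variation, so the estimate holds for
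$\rho_{0}$.

The two special cases in the statement follow from $M(t)=\ep L$ when
$b\equiv1$, and from (\ref{est:M-p}).\qed

\end{document}
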